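\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bl}{{\boldsymbol{\ell}}}
\newcommand{\Hd}{\mathbf{H}_{\mathrm{dR}}}
\newcommand{\Hc}{\mathbf{H}_{\mathrm{crys}}}
\newcommand{\tHd}{\widetilde{\mathbf{H}}_{\mathrm{dR}}}
\newcommand{\tHc}{\widetilde{\mathbf{H}}_{\mathrm{crys}}}
\newcommand{\hG}{\hat{\mathbb{G}}_{\mathrm{a}}}
\newcommand{\hA}{\hat{A}}
\newcommand{\hq}{{\hat{q}}}
\newcommand{\htau}{\hat{\tau}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
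\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\corank}{corank}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title[The splitting order of Drinfeld modules]{Differential characters, crystalline cohomology and the splitting order of Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $F$-crystal that Borger and Saha attached to a Drinfeld module by means of differential characters. It is a subcrystal of the integral crystalline cohomology, and the quotient is dual to the group of $\fp$-power torsion points of the special fiber that lift to unramified torsion points. The same holds for strict Anderson modules, and a rational comparison holds for all abelian Anderson modules. For a Drinfeld module defined over a global field, we then compute the order of the generating differential character from the endomorphism ring. If there are no extra endomorphisms, this order equals the rank at every unramified place of good reduction.
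\end{abstract}

\maketitle

\section{Introduction}

Buium \cite{Bu1} showed that the arithmetic jet spaces of a $p$-adic elliptic curve carry additive characters, which play the role of Manin maps. The first of them has order $1$ or $2$, according to whether or not Frobenius lifts to the curve. Borger and Saha \cite{BS} developed the corresponding theory for a Drinfeld module $E$ of rank $r$. They proved that the module $\bX_\infty(E)$ of differential characters is freely generated, under Frobenius, by one character $\Theta_m$. Its order $m$, the \emph{splitting order}, satisfies $1\le m\le r$. They also constructed an $F$-crystal $(\bH(E),\ff^*)$ of rank $m$ and a map $\Phi:\bH(E)\to\Hd(E)$, and they asked how $\bH(E)$ is related to the crystalline and \'etale realizations of $E$.

Pandit and Saha extended these constructions to abelian Anderson modules \cite{PS1}. Their results in \cite{PS2} show that $\Phi$ is injective and that $\ff^*$ is rationally bijective. Assuming $m=r$, they also identify the characteristic polynomial of $\ff^*$, when this operator is linear, with the Weil polynomial of the special fiber. They leave the comparison with crystalline cohomology open. In this paper we prove that comparison, compute the cokernel of $\Phi$, and determine $m$.

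\vspace{3mm}

Let $A$ be the ring of functions on a smooth projective curve over $\bF_q$ that are regular away from one closed point, and let $Q$ be its fraction field. Let $\hA$ be the completion of $A$ at a maximal ideal $\fp$, with uniformizer $\pi$. The base $R$ is a complete discrete valuation ring over $\hA$ with uniformizer $\pi$ and a Frobenius lift $\phi$. Write $K$ and $k$ for its fraction and residue fields, and put $\breve R=\bar k[[\pi]]$ and $\breve K=\bar k((\pi))$. All Anderson modules below are abelian. For such a module $E$, the space $\Hd(E)_K$ carries a semi-linear operator $F$. For perfect $k$ it is the Frobenius of the crystalline cohomology $\Hc(\bar E)$ of the special fiber (proposition~\ref{kappa}).

\begin{theorem}\label{thm-rational}
Let $E$ be an Anderson module over $R$. Then $\Phi\circ\ff^*=F\circ\Phi$ on $\bH(E)_K$, and $\Phi$ maps $\bH(E)_K$ isomorphically onto the smallest $F$-stable subspace of $\Hd(E)_K$ containing $\Lie(E)^*$.
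\end{theorem}

Recall that $E$ is \emph{strict} if $A$ acts on $\Lie(E)$ through $R$. Drinfeld modules are strict. Let
$$
\Gamma(E)=\mathrm{im}\big[E(\breve R)[\fp^\infty]\longrightarrow\bar E(\bar k)\big].
$$
For strict $E$ this reduction map has finite kernel, and it is injective if $q\ge3$.

\begin{theorem}\label{thm-integral}
Let $E$ be a strict Anderson module over $R$. Then $\Phi$ maps $\bH(E)$ isomorphically onto $\sum_{j\ge1}R\,\pi^{-1}F^j\Lie(E)^*$, and there is a Frobenius-equivariant exact sequence
$$
0\longrightarrow\breve R\otimes_R\bH(E)\longrightarrow\Hc(\bar E_{\bar k})\longrightarrow\Hom_{\hA}\big(\Gamma(E),\breve K/\breve R\big)\longrightarrow0 .
$$
In particular, a Drinfeld module of rank $r$ has splitting order
\begin{equation}\label{m-local}
m=r-\corank_{\hA}E(\breve R)[\fp^\infty].
\end{equation}
\end{theorem}

Thus $r-m$ is the dimension of the space of inertia invariants in the rational $\fp$-adic Tate module of $E$ over $\breve K$. There is no further local constraint. If $\bar E$ is a Drinfeld module of height $h$ over $\bar k$, then every submodule of $\bar E(\bar k)[\fp^\infty]$ is $\Gamma(E)$ for some lift $E$, and $m$ takes exactly the values $h,\dots,r$ (proposition~\ref{all-occur}).

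For modules that come from a global field, the answer is rigid. Call a Drinfeld module over $R$ \emph{algebraic} if over $\bar K$ it is isomorphic to one whose coefficients are algebraic over $Q$.

\begin{theorem}\label{thm-global}
Let $E$ be an algebraic Drinfeld module of rank $r$ over $R$. Put $Q'=\End(E_{\bar K})\otimes_AQ$, and let $\fP$ be the place of $Q'$ above $\fp$ defined by its action on the tangent space. Then
$$
m=r\,\frac{[Q'_\fP:Q_\fp]}{[Q':Q]}.
$$
In particular, if $\End(E_{\bar K})=A$, then $m=r$, the group $E(\breve R)[\fp^\infty]$ is finite, and $\Phi:\bH(E)_K\to\Hd(E)_K$ is an isomorphism of isocrystals.
\end{theorem}

No condition is imposed on $q$, on $\fp$ or on the type of the reduction. Neither strictness in theorem~\ref{thm-integral} nor algebraicity in theorem~\ref{thm-global} can be dropped; see the ends of sections~\ref{sec-torsion} and~\ref{sec-m}.

\vspace{3mm}

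Theorem~\ref{thm-rational} is the equal-characteristic counterpart of a theorem of Pandit \cite{Pa} on abelian schemes, which builds on \cite{GPS}. In that setting Mishra and Saha \cite{MS} express the rank of the isocrystal as the sum of the orders of the primitive characters, and Pandit asks whether a drop in this rank is always caused by an isogeny factor with a Frobenius lift. Our main results, theorems~\ref{thm-integral} and~\ref{thm-global}, go further in two ways: they describe the integral structure, and they say exactly when and by how much the rank drops.

The local arguments use the description of crystalline cohomology by quasi-logarithms, as in Katz \cite{Ka}, and Buium's method of writing characters in terms of logarithms \cite{Bu1,Bu2}. Theorem~\ref{thm-global} needs transcendence theory. We apply the criterion of Anderson, Brownawell and Papanikolas \cite{ABP} with the places $\fp$ and $\infty$ interchanged. This idea is due to Chang, Wei and Yu \cite{CWY}, who used it for Carlitz motives. Because $F$ is only semi-linear, we must treat all the Frobenius conjugates of $E$ at once, and for this we use Pink's open image theorem \cite{Pi}.

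\section{Notation}\label{sec-notation}

Let $X$ be a smooth, projective, geometrically connected curve over $\bF_q$, of characteristic $p$. Let $\infty$ be a closed point of any degree, and let $A=\mathcal O(X\setminus\{\infty\})$. Choose $t\in\fp\setminus\fp^2$ and let $\pi$ be its image in $\hA$. Then $A$ is \'etale over $\bF_q[t]$ at $\fp$. Put $\hq=|A/\fp|$. We write $\tau$ and $\htau$ for the $q$-th and $\hq$-th power maps, and $B^{(i)}$ for the result of raising the coefficients of a matrix $B$ to the power $q^i$.

Let $\theta:A\to R$ be the structure map and $v$ the valuation with $v(\pi)=1$. The map $\phi$ is an $\hA$-algebra endomorphism of $R$ lifting the $\hq$-th power map of $k$. It is faithfully flat. For an $R$-module $V$, put $V_K=K\otimes_RV$ and $V'=R\otimes_{\phi,R}V$. If $k$ is perfect, then $R=k[[\pi]]$ and $\phi$ acts on the coefficients. In general, the universal property of Witt vectors \cite[section 3]{BS} gives a $\phi$-equivariant embedding $R\to W(\bar k)=\breve R$.

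\subsection{Anderson modules}
Let $R\{\tau\}^\wedge$ be the ring of restricted $\bF_q$-linear power series. Let $E=\hG^d$, with an $\bF_q$-algebra map $a\mapsto\vp_a$ from $A$ to the $d\times d$ matrices over $R\{\tau\}^\wedge$. Let $M=(R\{\tau\}^\wedge)^d$ be the module of rows, on which $a$ acts by $f\mapsto f\vp_a$, and put $\bar M=M/\pi M$. We write $D$ for the linear term of a series.

We call $E$ an \emph{Anderson module of rank $r$} if each $D\vp_a-\theta(a)$ is nilpotent and $\bar M$ is finite projective of rank $r$ over $A\otimes_{\bF_q}k$. Then $\bar M$ is free over $k[t]$ of rank $\nu=r[Q:\bF_q(t)]$. As in \cite{PS2}, $\Lie(E)^*$ is the module of $R$-linear forms on $\Lie(E)$ that are also $A$-linear. For a Drinfeld module, $d=1$, and we choose the coordinate so that each nonzero $\vp_a$ is a polynomial with unit leading coefficient.

\subsection{Jet spaces and characters}
We recall the constructions of \cite{BS,PS1}. The jet space $J^nE$ has Witt coordinates $x_0,\dots,x_n$, each a column of $d$ variables. Its ghost components are
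$$
w_j=x_0^{\hq^j}+\pi x_1^{\hq^{j-1}}+\dots+\pi^jx_j,
$$
and $a\in A$ acts on $w_j$ by $\vp_a^{\phi^j}$. The kernel $i:N^n\to J^nE$ of the projection to $E$ is given by $x_0=0$. Put
$$
\bX_\infty(E)=\varinjlim\Hom_A(J^nE,\hG),\qquad\bY(E)=\varinjlim\Hom_A(N^n,\hG).
$$
The Frobenius $\phi^*$ applies $\phi$ to coefficients and sends $w_j$ to $w_{j+1}$. The lateral Frobenius $\ff^*$ is the same operator for the Witt vector $(x_1,x_2,\dots)$. Since $i^*w_j=\pi w_{j-1}(x_1,x_2,\dots)$, we have
\begin{equation}\label{lateral}
\ff^*i^*w_j=i^*w_{j+1}\qquad(j\ge1).
\end{equation}
By definition, $\bH(E)=\bY(E)/i^*\phi^*(\bX_\infty(E)')$.

A superscript $+$ will indicate series without linear term. For a series $f$, put
$$
\partial_af=\theta(a)f-f\vp_a .
$$
A \emph{derivation} is an $\bF_q$-linear map $\eta:A\to M^+$ with $\eta_{ab}=\theta(a)\eta_b+\eta_a\vp_b$. Gekeler's module $\Hd(E)=\Ext^\sharp_A(E,\hG)$ consists of the derivations modulo those of the form $a\mapsto\partial_af$ with $f\in M^+$; see \cite{Ge1}. The map $\Phi$ pushes $J^nE$ out along a character $\Psi$ of $N^n$ and splits the Lie algebra by the Teichm\"uller section $[x]=(x,0,\dots,0)$. In other words, $\Phi(\Psi)$ is the class of the derivation
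\begin{equation}\label{Phi-def}
a\longmapsto\Psi\big(a[x]-[ax]\big).
\end{equation}

\section{Quasi-logarithms and crystalline cohomology}

Let $E$ be an Anderson module. Put $\epsilon=1$ if $E$ is strict, and $\epsilon=d$ otherwise.

\subsection{Quasi-logarithms}
Let $\cP$ be the space of all formal series $f=\sum f_i\tau^i$ with rows $f_i\in K^d$. If $\vp_t=\sum A_i\tau^i$, then the coefficient of $\tau^i$ in $\partial_tf$ is
$$
f_i\big(\pi-A_0^{(i)}\big)-\sum_{j<i}f_jA_{i-j}^{(j)}.
$$
For $i\ge1$, the matrix $\pi-A_0^{(i)}$ is the sum of $\pi-\pi^{q^i}$ and a nilpotent matrix, which is zero in the strict case. So it has an inverse with entries in $\pi^{-\epsilon}R$. Hence $\partial_t$ is bijective on $\cP^+$, and every element of
$$
\tS=\{f\in\cP\mid f_0\in R^d,\ \partial_tf\in M\}
$$
satisfies
\begin{equation}\label{growth}
v(f_i)\ge-\epsilon i\qquad(i\ge0).
\end{equation}

Put $\tHd(E)=\tS/M=\tS^+/M^+$. Then $\partial_t$ induces an isomorphism
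\begin{equation}\label{tilde-dR}
\tHd(E)\simeq M^+/(t-\pi)M^+.
\end{equation}
The module $M^+$ is complete and $\pi$-torsion free, and its reduction $\bar M^+$ is free of rank $\nu$ over $k[t]$. So $M^+$ is free of rank $\nu$ over the ring $R\langle t\rangle$ of restricted power series. Therefore $\tHd(E)$ is free of rank $\nu$ over $R$, and its formation commutes with base change along $\phi$ and along $R\to\breve R$.

Let $\cS\subset\tS$ consist of the $f$ with $\partial_af\in M$ for all $a$, the \emph{quasi-logarithms}. Let $\cL\subset\cS$ consist of those with $\partial_af=0$ for all $a$, the \emph{logarithms}. The ring $A\otimes_{\bF_q[t]}R$ acts on $\tHd(E)$. By \'etaleness at $\fp$, its quotient $R$ defined by $\theta$ is a direct factor, and $\cS/M$ is the corresponding direct factor of $\tHd(E)$.

\begin{lemma}\label{dR}
Sending $f\in\cS^+$ to $a\mapsto\partial_af$ gives an isomorphism $\cS/M\simeq\Hd(E)$. The map $D:\cL\to\Lie(E)^*$ is an isomorphism, and $\cL$ maps isomorphically onto a direct summand of $\Hd(E)$, the Hodge submodule.
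\end{lemma}

\begin{proof}
For a derivation $\eta$, the equality $\eta_{at}=\eta_{ta}$ says that $\partial_t\eta_a=\partial_a\eta_t$. So the unique $f\in\cP^+$ with $\partial_tf=\eta_t$ satisfies $\partial_af=\eta_a$ for all $a$. This proves the first claim. For $\omega\in\Lie(E)^*$, apply this to the derivation $a\mapsto\partial_a(\omega\tau^0)$. Then $\omega\tau^0-f$ is the unique logarithm with linear term $\omega$.

Finally, suppose that $\ell\in\cL$ can be written as $\pi f+\mu$ with $f\in\cS$ and $\mu\in M$. Then $\partial_t\mu\in\pi M$. Since $t$ is injective on $\bar M$, we get $\mu\in\pi M$, and hence $\ell\in\pi\cL$. So $\cL\to\Hd(E)$ is injective modulo $\pi$.
\end{proof}

\begin{lemma}\label{key}
Let $f\in\cP$ satisfy \eqref{growth}, and let $y$ be a column of $d$ additive restricted power series over $R$ in any number of variables. Then $f(\pi y)$ is a restricted power series over $K$. If $E$ is strict, its coefficients lie in $\pi R$.
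\end{lemma}

\begin{proof}
We have $v(f_i\pi^{q^i})\ge q^i-\epsilon i$. This tends to infinity, and $q^i-i\ge1$.
\end{proof}

Let $\bar u:\bar E_1\to\bar E_2$ be an $A$-linear map of special fibers, and let $u$ be any matrix over $R\{\tau\}$ lifting it. Then
\begin{equation}\label{pullback}
\partial_a(fu)=(\partial_af)u+f\circ(\vp_{2,a}u-u\vp_{1,a}).
\end{equation}
By lemma~\ref{key}, $f\mapsto fu$ induces a map $\bar u^*:\tHd(E_2)_K\to\tHd(E_1)_K$ that commutes with $A$ and does not depend on the lift. Taking $\bar u=\htau:\bar E\to\bar E^\phi$, we obtain the semi-linear operator
$$
Ff=f^\phi\,\htau
$$
on $\tHd(E)_K$ and on $\Hd(E)_K$. For strict modules, these maps are defined integrally.

\subsection{Comparison with the special fiber}
For perfect $k$, put
$$
\tHc(\bar E)=\bar M^+\otimes_{k[t]}R,\qquad\Hc(\bar E)=\bar M^+\otimes_{A\otimes k}R,
$$
with Frobenius $\htau\otimes\phi$. As before, the second module is a direct factor of the first. It is the completion of $\bar M^+$ at the point $y_0\in\Spec(A\otimes k)$ defined by $\theta\bmod\pi$, and it is the crystalline realization of $\bar E$. Comparison isomorphisms with de Rham cohomology go back to \cite{GL,HK}. We need one in the following explicit form, in which $\bar\vp_t$ is regarded as having coefficients in $k\subset R$.

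\begin{proposition}\label{kappa}
Let $k$ be perfect. The formula $\kappa(\eta)=\sum_{j\ge0}\pi^{-j-1}\eta\,\bar\vp_t^{\,j}$ defines isomorphisms
$$
\tHc(\bar E)_K\simeq\tHd(E)_K,\qquad\Hc(\bar E)_K\simeq\Hd(E)_K
$$
that commute with Frobenius and with morphisms of special fibers. If $E$ is strict, they hold without inverting $\pi$.
\end{proposition}

\begin{proof}
Put $\bar\partial f=\pi f-f\bar\vp_t$. The linear term of $\bar\vp_t$ is nilpotent. So the series defining $\kappa$ converges $\tau$-adically and inverts $\bar\partial$ on $\cP^+$. The recursion used above shows that any $f\in\cP^+$ with $\bar\partial f\in M^+$ also satisfies \eqref{growth}. Since $\vp_t\equiv\bar\vp_t\bmod\pi$, lemma~\ref{key} shows that the conditions $\partial_tf\in M_K^+$ and $\bar\partial f\in M_K^+$ are equivalent. In the strict case the same is true with $M^+$ in place of $M_K^+$. Therefore $\bar\partial$ identifies $\tS^+/M^+$, after inverting $\pi$ if necessary, with
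$$
M^+/\bar\partial M^+=\bar M^+[[\pi]]/(\pi-t)=\tHc(\bar E).
$$
The compatibilities, including that with $A$, are visible from the formula if we lift each morphism to the one with coefficients in $k$ and use $\eta^\phi\htau=\htau\eta$ for $\eta\in\bar M$.
\end{proof}

\begin{corollary}\label{divisible}
For any $k$, the module $\Hd(E)$ has rank $r$, and the determinant of $F:\Hd(E)'_K\to\Hd(E)_K$ has valuation $d$. If $E$ is strict, then $\pi^{-1}F\cL\subset\cS$, and $\pi^{-1}F$ induces an isomorphism
$$
\cL'/\pi\cL'\simeq\Hd(E)/F(\Hd(E)').
$$
\end{corollary}

\begin{proof}
For the first statement we may take $R=\breve R$. The quotient $\bar M^+/\htau\bar M^+$ is filtered with pieces $\tau^j\bar M/\tau^{j+1}\bar M$ for $1\le j\le\deg\fp$. Each has dimension $d$ and is supported at the point $a\mapsto\theta(a)^{q^j}\bmod\pi$. This point is $y_0$ only for $j=\deg\fp$. So the cokernel of Frobenius on $\Hc(\bar E)$ has length $d$.

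In the strict case, $\pi^{-1}F\cL\subset\cS$ by \eqref{pullback} and lemma~\ref{key}. Write $\Hd(E)=\cL\oplus V$. The map $(\pi^{-1}F,F):\cL'\oplus V'\to\Hd(E)$ has unit determinant, because $\cL$ has rank $d$. So it is an isomorphism, and it carries $\pi\cL'\oplus V'$ onto $F(\Hd(E)')$.
\end{proof}

\section{Characters of $N^n$ and $J^nE$}

Let $\cL_j=R\otimes_{\phi^j,R}\cL$ be the module of logarithms of $E^{\phi^j}$. For $\bl=(\ell_j)$ in $\bigoplus_{j\ge0}\cL_{j,K}$, define the formal series
$$
\Theta_\bl=\sum_j\ell_j(w_j),\qquad\Psi_\bl=\Theta_\bl|_{x_0=0},\qquad g_\bl=\sum_j\ell_j\htau^j\in\cS_K .
$$
By additivity, $\Theta_\bl=g_\bl(x_0)+\Psi_\bl$. The \emph{shift} of $\bl$ is $(0,\ell_0^\phi,\ell_1^\phi,\dots)$.

\begin{proposition}\label{characters}
\begin{enumerate}
\item The map $\bl\mapsto\Psi_\bl$ is an isomorphism $\bigoplus_{j\ge1}\cL_{j,K}\to\bY(E)_K$. If $E$ is strict, it identifies $\bigoplus_{j\ge1}\pi^{-1}\cL_j$ with $\bY(E)$.
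\item $\bX_\infty(E)$ consists of the $\Theta_\bl$ with $\Psi_\bl\in\bY(E)$ and $g_\bl\in M$.
\item In these descriptions, both $\ff^*$ and $\phi^*$ are given by the shift.
\item If $\ell_0=0$, then $\Phi(\Psi_\bl)$ is the class of $g_\bl$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over $K$, the $w_j$ are formal additive coordinates on $J^nE$, and $A$ acts on each of them separately. Hence the $A$-linear formal series on $J^nE$ are exactly the $\Theta_\bl$, and $\bl$ is unique. The same holds for $N^n$ with the coordinates $w_1,\dots,w_n$. This gives (2). Since $i^*w_j$ is divisible by $\pi$, lemma~\ref{key} gives the first part of (1). In the strict case it also shows that $\bigoplus\pi^{-1}\cL_j$ maps into $\bY(E)$.

Suppose that this last map is not surjective. After scaling, we find $\bl$ in $\bigoplus_{j\ge1}\pi^{-1}\cL_j$ but not in $\bigoplus\cL_j$ such that $\Psi_\bl\equiv0\bmod\pi$. Let $j$ be minimal with $\ell_j\notin\cL_j$. The terms of $\Psi_\bl$ of smaller index vanish modulo $\pi$. Those of larger index involve $x_1$ only in degree at least $\hq^j$. So the coefficient of $x_1^{\hq^{j-1}}$ is congruent to $\pi D\ell_j$, which is nonzero modulo $\pi$. This is a contradiction.

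Part (3) follows from the definition of $\phi^*$ and from \eqref{lateral}. For (4), the $A$-linearity of $\Theta_\bl$ gives
$$
\Psi_\bl\big(a[x]-[ax]\big)=\theta(a)\Theta_\bl([x])-\Theta_\bl([ax])=(\partial_ag_\bl)(x).
$$
Now compare \eqref{Phi-def} with lemma~\ref{dR}.
\end{proof}

Let $U$ denote the image of $\Phi$, and put $C=\Hd(E)/U$.

\begin{proof}[Proof of theorem~\ref{thm-rational}]
Shifting $\bl$ replaces $g_\bl$ by $Fg_\bl$. Hence $\Phi\ff^*=F\Phi$ and $U_K=\sum_{j\ge1}KF^j\cL$. The linearized shift is an isomorphism from $(\bigoplus_{j\ge0}\cL_{j,K})'$ to $\bigoplus_{j\ge1}\cL_{j,K}$. The linearization of $F$ is injective, and the kernel of $\bl\mapsto[g_\bl]\in\Hd(E)_K$ is $\bX_\infty(E)_K$. So the kernel of $\bY(E)_K\to\Hd(E)_K$ is $i^*\phi^*(\bX_\infty(E)'_K)$, and $\Phi$ is injective on $\bH(E)_K$. Finally, $F:U_K'\to U_K$ is injective and hence bijective. As $F(\cL')\subset U_K$, it follows that $\cL\subset U_K$.
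\end{proof}

Suppose that $E$ is a Drinfeld module, and let $\ell$ be its logarithm, with $D\ell=1$. By (2), there is a nonzero character on $J^nE$ exactly when $\ell,F\ell,\dots,F^n\ell$ are linearly dependent in $\Hd(E)_K$. Thus
\begin{equation}\label{m-dim}
m=\dim_KU_K .
\end{equation}

\begin{proposition}\label{image}
Let $E$ be strict. Then $\Phi$ is injective, $U=\sum_{j\ge1}R\,\pi^{-1}F^j\cL$, and $F:C'\to C$ is bijective.
\end{proposition}

\begin{proof}
The formula for $U$ follows from proposition~\ref{characters}. Put $\Sigma=\cL\oplus\bigoplus_{j\ge1}\pi^{-1}\cL_j$. Since $g_\bl\in M$ forces $D\ell_0\in R^d$, we have $\bX_\infty(E)=\ker(\Sigma\to\Hd(E))$. The shift embeds $\Sigma'$ in $\bY(E)$ with quotient $\pi^{-1}\cL_1/\cL_1$. By corollary~\ref{divisible}, this quotient maps isomorphically to $\Hd(E)/F(\Hd(E)')$. So the kernel of $\bY(E)\to\Hd(E)$ lies in $\Sigma'$. As $F$ is injective and $\phi$ is flat, this kernel is $\bX_\infty(E)'$. Hence $\Phi$ is injective.

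The same corollary shows that $F:C'\to C$ is surjective. Since $\phi(\pi)=\pi$, the finitely generated modules $C'$ and $C$ are isomorphic. A surjection between them is therefore bijective.
\end{proof}

\section{The $F$-crystal $\bH(E)$ and torsion points}\label{sec-torsion}

In this section $E$ is strict. By proposition~\ref{image}, $\bH(E)$ and $\Phi$ commute with base change to $\breve R$. So we assume that $k$ is algebraically closed and $R=k[[\pi]]$.

We regard $\bar E(k)=k^d$ as a subgroup of $E(R)=R^d$. For $f\in\tS_K$ we have $\bar\partial f\in M_K$. So for $z\in\bar E(k)[t^\infty]$ we may form the finite sum
\begin{equation}\label{pairing}
\langle f,z\rangle=\sum_{j\ge0}\pi^{-j-1}(\bar\partial f)(\bar\vp_t^{\,j}z)\in K.
\end{equation}
It is $K$-linear in $f$ and additive in $z$. It satisfies $\langle f\bar\vp_a,z\rangle=\langle f,\bar\vp_az\rangle$. Since $\bar\partial F=F\bar\partial$, we also have
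\begin{equation}\label{pairing-F}
\langle Ff,z\rangle=\phi\langle f,z\rangle .
\end{equation}
If $f\in M$, the sum telescopes to $f(z)\in R$. So we get a pairing on $\tHd(E)$ with values in $K/R$.

\begin{lemma}\label{duality}
The pairing identifies $\bar E(k)[\fp^\infty]$ with the $\hA$-module of Frobenius-equivariant $R$-linear maps $\Hd(E)\to K/R$.
\end{lemma}

\begin{proof}
Let $W$ be the space of $k$-linear forms on $\bar M^+$ that are killed by a power of $t$. The $R$-linear maps $\tHd(E)\to K/R$ correspond bijectively to the $\chi\in W$, by
$$
\kappa(\eta)\longmapsto\sum_j\pi^{-j-1}\chi(\eta\bar\vp_t^{\,j}).
$$
Under this correspondence, $\langle-,z\rangle$ is given by $\chi(\eta)=\eta(z)$. Decompose $W=\bigoplus W_y$ over the points $y$ of $\Spec(A\otimes k)$ with $t=0$. Restriction to $\Hd(E)$ is the projection to $W_{y_0}$.

Define $(T\chi)(\eta)=\chi(\tau\eta)^{1/q}$. Frobenius-equivariance means that $T^{\deg\fp}\chi=\chi$. Evaluation identifies $\bar E(k)$ with the $T$-invariant forms on $\bar M^+$. Hence it identifies $\bar E(k)[\fp^\infty]$ with the $T$-invariants of $\bigoplus_{y\mid\fp}W_y$. Since $T$ permutes these $\deg\fp$ summands cyclically, its invariants project isomorphically onto the $T^{\deg\fp}$-invariants of $W_{y_0}$.
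\end{proof}

Let $\mathcal E\subset E(R)$ be the group of points $z+y$ with $z\in\bar E(k)[t^\infty]$ and $y\in\pi R^d$. For $\ell\in\cL$ put $\ell(z+y)=\langle\ell,z\rangle+\ell(y)$. Letting $D\ell$ run through the standard basis, we get an additive map $\log:\mathcal E\to K^d$.

\begin{lemma}\label{log}
We have $\log\circ\,\vp_t=\pi\log$, and the kernel of $\log$ is $E(R)[t^\infty]$. Moreover, $\log$ maps $\pi R^d$ onto $\pi R^d$ with finite kernel, and this kernel is zero if $q\ge3$.
\end{lemma}

\begin{proof}
Put $\delta=\vp_t-\bar\vp_t$, so that $\bar\partial\ell=\ell\circ\delta$. Then
$$
\ell(\vp_t(z+y))=\langle\ell,\bar\vp_tz\rangle+(\bar\partial\ell)(z)+\pi\ell(y)=\pi\ell(z+y).
$$
By lemma~\ref{key}, $\lambda(x)=\pi^{-1}\log(\pi x)$ is an integral restricted additive series, and its linear term is the identity. So $\lambda$ is bijective on $\pi R^d$. Its reduction is an \'etale endomorphism of $\mathbb G_{\mathrm a}^d$, and is therefore surjective on $k^d$ with finite kernel. If $q\ge3$ the reduction is the identity, as $q^i-i\ge2$ for $i\ge1$. This proves the last assertion, and it shows that $\log$ is injective on $\pi^2R^d$. Every point of $\mathcal E$ is sent into $\pi^2R^d$ by a power of $\vp_t$, which gives the kernel.
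\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-integral}]
It remains to identify $C$. Let $z\in\bar E(k)[\fp^\infty]$. By proposition~\ref{image} and \eqref{pairing-F}, the map $\langle-,z\rangle:\Hd(E)\to K/R$ vanishes on $U$ if and only if $\langle\ell,z\rangle\in\pi R$ for all $\ell\in\cL$, that is, $\log z\in\pi R^d$. By lemma~\ref{log}, this holds if and only if some lift $z+y$ of $z$ is killed by a power of $t$. The $\fp$-primary component of such a lift is again a lift. Hence
\begin{equation}\label{Gamma-log}
\Gamma(E)=\{z\in\bar E(k)[\fp^\infty]\mid\log z\in\pi R^d\},
\end{equation}
and by lemma~\ref{duality} this is the module of Frobenius-equivariant maps $C\to K/R$.

Since $F$ is bijective on $C$, Lang's theorem gives $C=R\otimes_{\hA}C^{F=1}$. So $C$ is a finite sum of modules $(R,\phi)$ and $(R/\pi^n,\phi)$. Checking on these summands, we see that the evaluation map $C\to\Hom_{\hA}(\Gamma(E),K/R)$ is an isomorphism. With proposition~\ref{kappa}, this gives the exact sequence. By lemma~\ref{log}, the map $E(R)[\fp^\infty]\to\Gamma(E)$ has finite kernel, which is zero for $q\ge3$. So \eqref{m-local} follows from \eqref{m-dim}.
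\end{proof}

\begin{proposition}\label{all-occur}
Let $\bar E$ be a Drinfeld module of rank $r$ and height $h$ over $k$. Every $\hA$-submodule $\Gamma\subset\bar E(k)[\fp^\infty]$ equals $\Gamma(E)$ for some lift $E$ of $\bar E$ to $R$. The splitting orders of the lifts are exactly $h,\dots,r$.
\end{proposition}

\begin{proof}
Write $\bar E(k)[\fp^\infty]=T[1/\pi]/T$, with $T$ free of rank $r-h$ over $\hA$. The quotient by $\Gamma$ is isomorphic to $(Q_\fp/\hA)^j$ for some $j$. Using $j$ elements of $k$ that are linearly independent over $A/\fp$, we find an $\hA$-linear map $c_0:T\to\pi R$ such that the induced map $T[1/\pi]/T\to K/\pi R$ has kernel $\Gamma$.

We use Drinfeld's form of the Serre--Tate theorem \cite[\S\S4--5]{Dr}: deformations of $\bar E$ are unobstructed, and they are equivalent to deformations of its $\fp$-divisible module. Let $G$ be the formal module of some lift. By lemma~\ref{log}, we have $c_0=\log_G\circ\,c$ for an $\hA$-linear map $c:T\to G(R)$. Push the sequence $0\to T\to T[1/\pi]\to T[1/\pi]/T\to0$ out along $c$. This gives a deformation of the $\fp$-divisible module, and hence a lift $E$.

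The points of $E(R)$ with $\fp$-power torsion reduction form the group $(G(R)\oplus T[1/\pi])/T$. On $T[1/\pi]$, the logarithm is, up to a unit, the linear extension of $c_0$. So $\Gamma(E)=\Gamma$ by \eqref{Gamma-log}. The last statement follows from \eqref{m-local}.
\end{proof}

To see that strictness is needed, take $A=\bF_q[t]$, $\fp=(t)$, and the $d$-th tensor power of the Carlitz module, with $2\le d<q$. Since $q^i-di\ge1$, the integral statements of lemma~\ref{key} and proposition~\ref{characters} still hold. Here $\cL=\Hd(E)$ has rank one and $F$ has valuation $d$. So $C\simeq R/\pi^{d-1}$, although $\bar E(k)$ has no $\fp$-torsion.

\section{Crystalline periods of Drinfeld modules}\label{sec-periods}

In this section $k=\bar\bF_q$ and $R=k[[\pi]]$. Let $\bC$ be the completed algebraic closure of $K$, and let $\bar Q\subset\bC$ be the algebraic closure of $\bF_q(\pi)$. We consider Drinfeld modules $E$ over $R$ with coefficients in $\bar Q$. The space $\Hc(\bar E)\otimes_R\bC$ has the $\bar Q$-structure $\bar M^+\otimes_{A\otimes k}\bar Q$, and it contains the nonzero vector
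$$
\omega_E=\kappa^{-1}(\ell),
$$
where $\ell$ is the logarithm of $E$. Our aim is the following statement.

\begin{proposition}\label{generic}
Let $E_1,\dots,E_n$ be such modules, of rank $r\ge2$. Suppose that over $\bar Q$ they are pairwise non-isogenous and have endomorphism ring $A$. Then the $nr$ coordinates of $\omega_{E_1},\dots,\omega_{E_n}$ in $\bar Q$-rational bases are algebraically independent over $\bar Q$.
\end{proposition}

\subsection{The period matrix}
We treat $t$ as a variable over $\bC$, fixed by the twists $(\,\cdot\,)^{(i)}$, and we put $s=1/t$. The next result is \cite[theorem 3.1.1 and proposition 3.1.3]{ABP}, applied to the polynomial ring $\bF_q[1/\pi]$, whose infinite place is the $\pi$-adic one.

\begin{theorem}[Anderson--Brownawell--Papanikolas]\label{ABP}
Let $\Lambda$ be a square matrix over $\bar Q[s]$ whose determinant is a nonzero constant times a power of $1-\pi s$. Let $\psi$ be a column of restricted power series in $s$ over $\bC$ with $\psi^{(-1)}=\Lambda\psi$. Then $\psi$ is entire. Every $\bar Q$-linear relation among the entries of $\psi(1/\pi)$ is the value at $s=1/\pi$ of a $\bar Q[s]$-linear relation among the entries of $\psi$.
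\end{theorem}

The hypotheses are stable under direct sums and tensor products. So polynomial relations among the entries of finitely many such columns lift in the same way.

Write $\vp_t=\pi+a_1\tau+\dots+a_\nu\tau^\nu$. The column $\be=(1,\tau,\dots,\tau^{\nu-1})^{\mathsf T}$ is a basis of $R\{\tau\}$ over $R[t]$, and $\tau\be=B\be$ with $B=B_0\Pi$. Here $\Pi$ has ones on the superdiagonal, $t$ in the lower left corner and zeros elsewhere. The matrix $B_0$ is the identity matrix with its last row replaced by
$$
a_\nu^{-1}(-a_1,\dots,-a_{\nu-1},\,1-\pi s).
$$
Let $\bar B=\bar B_0\Pi$ be the reduction of $B$, regarded as a matrix over $k[t]\subset R[t]$.

The entries of $\tau\be$ give a basis of $\tHc(\bar E)$. By \eqref{tilde-dR}, they also give a basis $[\tau\be]$ of $\tHd(E)$. Since $\partial_t(\ell-\tau^0)=\vp_t-\pi$, the class of $\ell$ has coordinates $(a_1,\dots,a_\nu)$ in this basis.

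\begin{lemma}\label{period-matrix}
There is a matrix $Y\equiv1\bmod\pi$ over $R\langle s\rangle$ with $\bar BY=Y^{(1)}B$, such that $Z=Y^{(1)}$ has the following properties.
\begin{enumerate}
\item After the entries above the diagonal are divided by $s$, the entries of $Z$ form a column satisfying the hypotheses of theorem~\ref{ABP}.
\item The map $\xi:\be\mapsto Y\be$ from $\bar M\otimes_{k[t]}R\langle t,s\rangle$ to $R\{\tau\}\otimes_{R[t]}R\langle t,s\rangle$ commutes with $\tau$ and with $A$.
\item $\kappa(\tau\be)=Z(1/\pi)\,[\tau\be]$.
\end{enumerate}
\end{lemma}

Here $R\langle t,s\rangle$ denotes the $\pi$-adic completion of $R[t,1/t]$.

\begin{proof}
Let $\cI$ be the ring of $\nu\times\nu$ matrices over $R[s]$ that are lower triangular modulo $s$. It contains $B_0$ and $\bar B_0^{-1}$, and it is normalized by $\Pi$. So
$$
\Lambda(X)=\bar B^{-1}XB=\Pi^{-1}\bar B_0^{-1}XB_0\Pi
$$
is an endomorphism of the free $R[s]$-module $\cI$. Its determinant is $(\det B/\det\bar B)^\nu$, which is a nonzero constant times $(1-\pi s)^\nu$. Let $\hat\cI$ be the $\pi$-adic completion of $\cI$. The map $X\mapsto\Lambda(X^{(1)})$ is a contraction of $1+\pi\hat\cI$. Let $Y$ be its fixed point. Then $Z^{(-1)}=\Lambda(Z)$, which gives (1).

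(2): The equation for $Y$ says that $\xi$ commutes with $\tau$. For $a\in A$, the map $a\xi-\xi a$ then also commutes with $\tau$. So its matrix $X$ satisfies $X=\bar B^{-1}X^{(1)}B$. Since $X\equiv0\bmod\pi$, iteration gives $X=0$.

(3): Let $Z_*$ be the matrix of $\kappa$. Let $B_n$ and $\bar B_n$ be the values at $t=\pi$ of $B^{(n-1)}\cdots B^{(1)}$ and $\bar B^{(n-1)}\cdots\bar B^{(1)}$. They express $\tau^n\be$ in terms of $\tau\be$ in $\tHd(E)$ and in $\tHc(\bar E)$, respectively. For $\eta\in\tau^n\bar M$, the series $f=\kappa(\eta)$ begins with $\tau^n$ or later. So by \eqref{growth},
$$
\partial_tf=\eta-f\circ(\vp_t-\bar\vp_t)\equiv\eta\bmod\pi^{q^n-n}.
$$
Hence $\bar B_nZ_*\equiv B_n\bmod\pi^{q^n-n}$. On the other hand, the equation for $Y$ gives
$$
\bar B_nZ(1/\pi)=Y^{(n)}(1/\pi)\,B_n .
$$
As $Y$ is entire, there is an integer $c\ge0$ such that the coefficient of $s^j$ in $Y-1$ has valuation at least $\max(1,j-c)$. Therefore $Y^{(n)}(1/\pi)-1$ has valuation at least $q^n-c-1$. Finally, $\bar B_n$ is integral and $v(\det\bar B_n)=n-1$. So $Z_*-Z(1/\pi)$ has valuation at least $q^n-2n-c$ for every $n$, and it vanishes.
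\end{proof}

\subsection{Monodromy}
Let $E_1,\dots,E_n$ be as in proposition~\ref{generic}. Their coefficients generate a finite extension of $\bF_q(\pi)$ inside $K$. It is separable, because $\pi$ is not a $p$-th power in $K$. Let $L$ be any finite separable extension of this field.

Put $u=t-1$, and let $\Omega$ be an algebraic closure of $k((u))$. The $u$-adic Tate module of $E_j$, tensored with $\Omega$ over $\bF_q[[u]]$, is a sum of $r$-dimensional spaces $V_{j,\iota}$. Here $\iota$ runs through the $\bF_q(t)$-embeddings $Q\to\Omega$, and $V_{j,\iota}=V_\fl(E_j)\otimes_{Q_\fl}\Omega$ for the prime $\fl\mid u$ defined by $\iota$. We use three known results.
\begin{enumerate}
\item[(a)] The image of $\Gal(L^{\mathrm{sep}}/L)$ in $\GL(V_\fl(E_j))$ is open \cite[theorem 0.1]{Pi}.
\item[(b)] If there is a nonzero Galois-equivariant map $V_\fl(E_i)\to V_\fl(E_j)$, then $E_i$ and $E_j$ are isogenous \cite{Tag,Tam}.
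\item[(c)] Let $x$ be a place of good reduction above a prime $\fq\ne\fl$ of $A$, with residue degree $f_x$ over $\fq$. The characteristic polynomial of $\mathrm{Frob}_x$ on $V_\fl(E_j)$ lies in $A[X]$, its constant term generates $\fq^{f_x}$, and all its roots have the same absolute value at $\infty$. See \cite{Ge2} or \cite[\S4.12]{Go}.
\end{enumerate}
The next lemma is a Goursat argument. For two modules, Duan and Fang \cite{DF} prove a much finer openness theorem.

\begin{lemma}\label{monodromy}
The commutator subgroup of $\Gal(L^{\mathrm{sep}}/L)$ has Zariski dense image in $\prod_{j,\iota}\SL(V_{j,\iota})$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the Zariski closure of the whole Galois group in $\prod_\alpha\GL(V_\alpha)$, where $\alpha=(j,\iota)$. After enlarging $L$, we may assume that $\Delta$ is connected. By (a), it surjects onto each factor, so it is reductive. For each $\alpha$, exactly one almost simple factor $S_\alpha$ of its derived group acts nontrivially on $V_\alpha$, and $S_\alpha\to\SL(V_\alpha)$ is an isogeny. It suffices to prove that the $S_\alpha$ are distinct.

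Suppose that $S_\alpha=S_\beta=S$, with $\alpha=(i,\iota)$ and $\beta=(j,\iota')$. The simply connected cover of $S$ is $\SL_r$. Every surjective endomorphism of $\SL_r$ is composed of an inner automorphism, a power of the $p$-Frobenius, and possibly the inverse transpose \cite[\S11]{St}. The other factors and the center of $\Delta$ act on $V_\alpha$ and $V_\beta$ by scalars. So there are $b\in\mathbb Z$ and $\varepsilon=\pm1$ with the following property. If an element of $\Delta$ has eigenvalues $z_1,\dots,z_r$ on $V_\alpha$, then its eigenvalues on $V_\beta$ are
\begin{equation}\label{eigen}
c\,z_1^{\varepsilon p^b},\dots,c\,z_r^{\varepsilon p^b}
\end{equation}
for some scalar $c$. For $r=2$ we may take $\varepsilon=1$. If $b=0$ and $\varepsilon=1$, then $V_\alpha\simeq V_\beta$ as representations of $S$.

Since $\Delta$ is irreducible, the Galois elements $g$ such that $g^{-1}$ has nonzero trace on both $V_\alpha$ and $V_\beta$ form a nonempty open set. The places of $L$ that are unramified and of residue degree one over $\bF_q(\pi)$ have Dirichlet density one. By Chebotarev's theorem, we can choose such a place $x$ of good reduction, above a prime $\fq\nmid u$ of $A$, with $\mathrm{Frob}_x$ in this open set.

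Let $X^r+\dots+b_1X+b_0$ be the characteristic polynomial of $\mathrm{Frob}_x$ for $E_i$ or for $E_j$. Then $b_0A=\fq$ and $b_1\ne0$, and $|b_1|_\infty\le|b_0|_\infty^{(r-1)/r}<|b_0|_\infty$ by (c). So $b_1\notin\fq$. Thus the roots have $\fq$-adic valuations $1,0,\dots,0$, and they are units at the other primes of $A$.

Extend the $\fq$-adic valuation of $\iota(Q)$ to a real valuation of $\Omega$. The eigenvalues of $\mathrm{Frob}_x$ on $V_\alpha$ then have valuations $1,0,\dots,0$. As $\fq$ has local degree one over $\bF_q(t)$, the embedding $\iota$ is the only one along which this valuation pulls back to the $\fq$-adic one. So if $\iota'\ne\iota$, all the eigenvalues on $V_\beta$ are units, contrary to \eqref{eigen}. Hence $\iota'=\iota$, and the valuations on $V_\beta$ are also $1,0,\dots,0$. Now \eqref{eigen} forces $b=0$ and $\varepsilon=1$.

It follows that $V_\beta\simeq V_\alpha\otimes\chi$ for a character $\chi$ of $\Delta$. Taking determinants and using (c), we see that $\chi^r$ has values in $A^\times=\bF_q^\times$ on almost all Frobenius elements. So $\chi$ has finite order, and it is trivial because $\Delta$ is connected. By (b), $i=j$, and so $\alpha=\beta$.
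\end{proof}

\subsection{Proof of proposition~\ref{generic}}
We first describe the Galois action on $Z$ for one module $E=E_j$. Expand in powers of $u$, using $R\langle t,s\rangle\subset R[[u]]$. The $\tau$-invariants of $\bC\{\tau\}\otimes_{\bC[t]}\bC[[u]]$ have coefficients in $L^{\mathrm{sep}}$. They form the $\bF_q[[u]]$-dual of the $u$-adic Tate module, compatibly with $A$ and with Galois \cite[\S1.8]{An}. By Lang's theorem, $\bar M\otimes_{k[t]}k[[u]]$ has a basis of $\tau$-invariants.

By lemma~\ref{period-matrix}(2), the isomorphism $\xi$ matches the two modules of invariants. So it identifies $\bar M\otimes_{k[t]}k[[u]]$, compatibly with $A$, with the scalar extension to $k[[u]]$ of the dual Tate module. As $\xi(\tau\be)=Z\tau\be$, the matrix $Z$ has entries in $L^{\mathrm{sep}}[[u]]$, and
\begin{equation}\label{galois}
g(Z)=\rho(g)Z\qquad\text{for }g\in\Gal(L^{\mathrm{sep}}/Lk).
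\end{equation}
Here $\rho(g)$ is the matrix, in the basis $\tau\be$, of the transported action of $g$ on $\bar M\otimes_{k[t]}k((u))$.

Let $G_j\subset\GL_\nu$ be the algebraic group over $k(t)$ of matrices, in the same basis, of those automorphisms of $\bar M\otimes_{k[t]}k(t)$ that commute with $A$ and have determinant one over $Q\otimes k$. Over an algebraically closed field, it is the product of the special linear groups of the eigenspaces of $Q$. Put $G=\prod G_j$, and now write $Z=(Z_j)$ and $\rho=(\rho_j)$. Commutators fix $k$. By lemma~\ref{monodromy}, the $\rho(g)$ with $g$ in the commutator subgroup are Zariski dense in $G_\Omega$.

Let $P$ be a polynomial over $\bar Q$ that vanishes at $(\omega_{E_j})_j$. Regard it as a polynomial on $\prod_j\tHc(\bar E_j)\otimes\bC$ by composing with the projections, which are defined over $\bar Q$. By lemma~\ref{period-matrix}(3), $\omega_{E_j}$ is the row $\mathbf a_jZ_j(1/\pi)^{-1}$, where $\mathbf a_j\in\bar Q^\nu$ is the row $(a_1,\dots,a_\nu)$ for $E_j$. So the polynomial
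$$
P_1(X_1,\dots,X_n)=\prod_j(\det X_j)^{\deg P}\cdot P(\mathbf a_1X_1^{-1},\dots,\mathbf a_nX_n^{-1})
$$
vanishes at $Z(1/\pi)$. By theorem~\ref{ABP} and lemma~\ref{period-matrix}(1), there is a polynomial $P_2$ over $\bar Q[s,1/s]$ that specializes to $P_1$ at $s=1/\pi$ and satisfies $P_2(Z)=0$. Take $L$ so large that the coefficients of $P_2$ are purely inseparable over it. Then \eqref{galois} gives $P_2(\rho(g)Z)=0$ for all $g$ in the commutator subgroup.

Let $\mathcal B$ be the ring obtained from the entire functions of $s$ by inverting the nonzero elements of $k[s]$. The function $\gamma\mapsto P_2(\gamma Z)$ is an element of $\mathcal B\otimes_{k(t)}\mathcal O(G)$. It is zero, by Zariski density and because $\mathcal B$ embeds in $\bC((u))$. Since $\pi$ is transcendental over $k$, evaluation at $s=1/\pi$ is defined on $\mathcal B$. So $P_1(\gamma Z(1/\pi))=0$ for all $\gamma\in G(\bC)$, where $\bC$ is a $k(t)$-algebra through $t\mapsto\pi$. In other words, $P$ vanishes at all the tuples $(\omega_{E_j}\gamma_j^{-1})_j$.

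The space $\Hc(\bar E_j)\otimes\bC$ is one of the eigenspaces of $Q$, so $G_j(\bC)$ acts on it through $\SL_r(\bC)$. As $r\ge2$, this action is transitive on nonzero vectors. Thus $P$ vanishes on all tuples of nonzero vectors, and $P=0$.\qed

\section{Computation of the splitting order}\label{sec-m}

We now prove theorem~\ref{thm-global}. By \eqref{m-dim}, $m$ is unchanged by extension of the base. Over $\breve R$, rescale the coordinate so that $\vp_t$ is monic. This normal form is unique up to rescaling by roots of unity, even over an algebraically closed field. So its coefficients are algebraic over $Q$. Since $\phi$ fixes $Q$ and $A$ is finitely generated, they are all fixed by one power of $\phi$. We may therefore assume that $R=\bar\bF_q[[\pi]]$ and that $E$ is as in section~\ref{sec-periods}.

\begin{lemma}\label{descent}
Every isogeny over $\bar K$ between Drinfeld modules over $R$ is defined over $R$ and has unit leading coefficient.
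\end{lemma}

\begin{proof}
This is standard. An isogeny $g$ is defined over $K^{\mathrm{sep}}$, and it is determined by its effect on the torsion prime to $\fp$. That torsion is \'etale over $R$, hence rational. So $g$ is defined over $K$. Comparing Gauss norms in $g\vp_{1,t}=\vp_{2,t}g$ shows that $g$ is integral. Comparing leading coefficients gives the last claim.
\end{proof}

\subsection{The case $\End(E)=A$}
We must show that $U_K=\Hd(E)_K$, and we may assume $r\ge2$. Let $n\ge1$ be minimal such that there is an isogeny $g:E^{\phi^n}\to E$. It exists because a power of $\phi$ fixes $E$. Since $\phi$ is an automorphism of $R$, the modules $E,E^\phi,\dots,E^{\phi^{n-1}}$ are pairwise non-isogenous and have endomorphism ring $A$. Put
$$
\varpi=\bar g\,\htau^n\in\End(\bar E).
$$
It generates a subfield $Q_1=Q(\varpi)$ of the finite-dimensional division algebra $\End(\bar E)\otimes_AQ$. The operator $\varpi^*$ on $\Hd(E)_K$ is $K$-linear and commutes with $F$. Since $\ell\circ g=Dg\cdot\ell^{\phi^n}$, we have $\varpi^*\ell=Dg\cdot F^n\ell$, and $Dg\ne0$. Therefore
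\begin{equation}\label{generators}
U_K\text{ is generated over }Q_1\otimes_QK\text{ by }\ell,F\ell,\dots,F^{n-1}\ell .
\end{equation}

\begin{lemma}\label{few}
$\Hd(E)_K$ is free over $Q_1\otimes_QK$ of rank at most $n$.
\end{lemma}

\begin{proof}
The ring $Q_1\otimes_{\bF_q}k$ is a finite product of fields, and the Frobenius of $k$ permutes the factors transitively. The semi-linear operator $\tau$ is bijective on $\bar M\otimes_AQ$. So this module is free over $Q_1\otimes_{\bF_q}k$, say of rank $e$. By proposition~\ref{kappa}, $\Hd(E)_K$ is free of rank $e$ over $Q_1\otimes_QK$.

Choose $j\ge1$ with $E^{\phi^{nj}}=E$, and put $\beta=\htau^{nj}\in\End(\bar E)$. Then $\varpi^j$ is the product of $\beta$ with the reduction of
$$
g\,g^{\phi^n}\cdots g^{\phi^{n(j-1)}}\in\End(E)=A.
$$
So $\beta\in Q_1$.

Suppose that $e>n$. By \eqref{generators}, $C_K$ is then nonzero at every maximal ideal of $Q_1\otimes_QK$. So every eigenvalue of $\beta^*$ on $\Hd(E)_K$ also occurs on $C_K$. Now $\beta^*\Hd(E)=F^{nj}\Hd(E)$. By proposition~\ref{image}, $\beta^*$ therefore maps the image of $\Hd(E)$ in $C_K$ onto itself, and its eigenvalues on $C_K$ are units. But its determinant on $\Hd(E)$ has valuation $nj>0$, by corollary~\ref{divisible}. This is a contradiction.
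\end{proof}

By the lemma, some $n$-tuple of vectors generates $\Hc(\bar E)\otimes\bC$ as a module over $\bC[\varpi^*]$. The operator $\varpi^*$ is defined over $\bar Q$. Taking a suitable $r\times r$ determinant, we obtain a nonzero polynomial over $\bar Q$ that vanishes on every $n$-tuple which fails to generate.

By proposition~\ref{kappa}, we have
$$
\kappa^{-1}(F^j\ell)=(\htau^j)^*\,\omega_{E^{\phi^j}},
$$
and $(\htau^j)^*:\Hc(\bar E^{\phi^j})\otimes\bC\to\Hc(\bar E)\otimes\bC$ is an isomorphism defined over $\bar Q$. By proposition~\ref{generic}, our polynomial does not vanish on these vectors for $0\le j<n$. So they generate, and \eqref{generators} gives $m=r$. By \eqref{m-local}, $E(R)[\fp^\infty]$ is finite.

\subsection{The general case}
By lemma~\ref{descent}, the action on the tangent space embeds the field $Q'$ in $K$. Let $A'$ be the integral closure of $A$ in $Q'$, so that $\fP=A'\cap\pi R$. There is an isogeny over $K$ from $E$ to a Drinfeld $A'$-module $E'$ of rank $r'=r/[Q':Q]$; see \cite[\S4.7]{Go}. Being isogenous to $E$, the module $E'$ is algebraic and has good reduction. So we may take it to be defined over $R$.

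The element $t$ is a uniformizer at $\fP$. So $A'$, $\fP$, $R$ and $\phi^{[Q'_\fP:Q_\fp]}$ satisfy the assumptions of section~\ref{sec-notation}, with $\bF_q$ replaced by the constant field of $Q'$. Since $\End(E')=A'$, the previous case shows that $E'(R)[\fP^\infty]$ is finite. For any other prime $\fP'$ above $\fp$, the $\fP'$-power torsion of $E'$ is \'etale over $R$, hence rational. The corank in \eqref{m-local} is an isogeny invariant, so
$$
m=r-r'\sum_{\fP'\mid\fp,\ \fP'\ne\fP}[Q'_{\fP'}:Q_\fp]=r'\,[Q'_\fP:Q_\fp].
$$
This proves theorem~\ref{thm-global}.\qed

\vspace{3mm}

For modules over $Q$, the theorem yields the generating character itself. The following is an analogue of Buium's formula \cite{Bu2}. Its link with the Weil polynomial was obtained in \cite{PS2} under the hypothesis $m=r$.

\begin{corollary}
Let $E$ be a Drinfeld module of rank $r$ over $Q$ with $\End(E_{\bar Q})=A$. Let $\fp$ be any prime of good reduction, and let $\sum b_jX^j\in A[X]$ be the characteristic polynomial of the Frobenius endomorphism of the reduction. Then over $R=\hA$, the generator of $\bX_\infty(E)$ is
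$$
\Theta_r=\frac1\pi\sum_{j=0}^rb_j\,\ell(w_j).
$$
\end{corollary}

\begin{proof}
Here $\phi$ is the identity, and $F$ is induced by the Frobenius endomorphism of $\bar E$. So $\sum b_jF^j\ell=0$ in $\Hd(E)$. By proposition~\ref{characters}, the displayed series is a character of order $r$. Its top term is $\pi^{-1}\ell(w_r)$, which is the normalization of \cite{BS}. As $m=r$, it is the generator.
\end{proof}

Finally, theorem~\ref{thm-global} fails without algebraicity. Take $\bar E$ over $\bar\bF_q$ of rank $3$ and height $1$. Then $\bar E(\bar\bF_q)[\fp^\infty]$ has uncountably many submodules of corank one. By proposition~\ref{all-occur}, $\bar E$ has uncountably many lifts with $m=2$. A lift with extra endomorphisms has complex multiplication and is algebraic, so there are only countably many of those. The others have $\End(E)=A$ and $m<r$.

\end{document}
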